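\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Pt}{\mathcal P_2}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\F}{\mathcal F}
\newcommand{\BB}{\mathbf B}
\newcommand{\hh}{\mathbf h}
\newcommand{\bb}{\mathfrak b}

\begin{document}
\title{Mean-field forward and backward SDEs with jumps and Lipschitz coefficients. Classical solutions of the associated degenerate integral-PDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a fully coupled system of mean-field forward and backward SDEs driven by a Brownian motion and a Poisson random measure. The drift, the jump coefficient, the driver and the terminal function are only Lipschitz in the state and the law. The diffusion coefficient is mildly smooth, and no ellipticity, H\"ormander, UFG or monotonicity condition is imposed on the coefficients. The value function $V(t,x,\mu)$ then need not be differentiable in any of its three variables. We prove that it still has the derivatives which the associated nonlocal quasi-linear integral-PDE uses, provided that the small jumps have index below one or are of stable type. It has H\"older continuous first and second order derivatives along the columns of the diffusion matrix, its jump integral converges absolutely, and it is differentiable along the transport direction in $(t,x,\mu)$. It is the unique solution of the PDE in this pointwise sense. This holds on the whole time interval for a decoupled system, and for a coupled system exactly as long as a Lipschitz decoupling field exists. For pure jump noise, no derivative of any coefficient in the state or the law is needed.
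\end{abstract}

\section{Introduction}

Mean-field backward stochastic differential equations (BSDEs) were introduced by Buckdahn, Djehiche, Li and Peng \cite{BDLP} and by Buckdahn, Li and Peng \cite{BLP}. One aim of their theory is a nonlinear Feynman--Kac formula, in the tradition of Pardoux and Peng \cite{PP} and, for jumps, of Barles, Buckdahn and Pardoux \cite{BBP}. Buckdahn, Li, Peng and Rainer \cite{BLPR} obtained a closed partial differential equation (PDE) by treating the starting point and the initial law as separate variables. Hao and Li \cite{HL} added jumps, and Chassagneux, Crisan and Delarue \cite{CCD} treated coupled Brownian systems. J.~Li \cite{Li} considered a decoupled forward-backward system (FBSDE) with jumps whose driver depends on the law of the whole solution. She proved that its value function is the unique classical solution of a nonlocal quasi-linear integral-PDE. For recent work on coupled systems with jumps, see Liu and Zhang \cite{LZ} and Feng and Garry \cite{FG}.

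The classical solutions in \cite{BLPR,HL,CCD,Li} are obtained by differentiating the stochastic equations twice, which requires second order derivatives of all coefficients. The stochastic equations themselves only need Lipschitz coefficients. Two kinds of answer to this discrepancy are known. The first is to weaken the notion of solution; see Mou and Zhang \cite{MoZ}, Bertucci, Lasry and Lions \cite{BLL}, and Li, Liu, Mou and Wu \cite{LLMW} for master equations, and Hamad\`ene, Shi and Wu \cite{HSW} for integral-PDEs. The second is to use the smoothing effect of the noise. Ellipticity is assumed for this purpose in \cite{MZ,CM,CF}, and Zhang \cite{Z} studied a degenerate equation in dimension one. The closest earlier result is due to Crisan and Delarue \cite{CD}. For decoupled Brownian systems without mean-field terms, they obtain solutions that are classical along the vector fields of the equation. Their vector fields are smooth and satisfy the UFG condition of Kusuoka and Stroock \cite{KS}.

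We show that Lipschitz continuity of the value function can replace ellipticity and the UFG condition. We consider a vector-valued, fully coupled system with drift $b$, diffusion coefficient $\sigma$, jump coefficient $\beta$, driver $f$ and terminal function $\Phi$. Both $b$ and $f$ may depend on the whole solution and on its law. Only $\sigma$ is assumed to be more than Lipschitz in the state and the law. Our main result, Theorem \ref{main}, states that the value function is the unique solution of
\begin{equation}\label{intro}
\mathcal DV+\frac12\sum_{i=1}^kD_i^2V+\int_K\big(V(t,x+\beta,\mu)-V(t,x,\mu)-D_\kappa V\,\bar e\big)\lambda(de)+f=0,\qquad V(T,\cdot)=\Phi,
\end{equation}
and that every term exists at every point with $t<T$. Here $D_i$ is the derivative along the $i$-th column of $\sigma$, and $D_\kappa$ is the derivative in the directions of the small jumps. The operator $\mathcal D$ is the derivative along the curve on which time advances, $x$ follows a corrected drift and $\mu$ follows the Fokker--Planck dynamics. For a smooth function, (\ref{intro}) is the equation of \cite{Li} with its terms regrouped. In general $\partial_tV$, $\partial_xV$ and $\partial_\mu V$ do not exist (Remark \ref{ex1}).

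The proof never differentiates the FBSDE. Freezing the coefficients during a time $\delta$ changes the endpoint by $O(\delta)$, while the Brownian motion smooths at the larger scale $\sqrt\delta$. For a Lipschitz function the freezing error is therefore negligible, even in directions in which the noise does not act. This gives first order derivatives. It also shows that the diffusion coefficient, which depends on $V$ and is thus only Lipschitz, is differentiable along its own columns. We can then replace the frozen process by a Milstein step, whose error is $o(\delta)$, and obtain the remaining derivatives. We borrow the dyadic summation from Schauder theory (see Wang \cite{W}), the lifting to a nilpotent group from Rothschild and Stein \cite{RS}, the expansion of a coefficient along the noise from Gubinelli \cite{G}, and the condition on the small jumps from Picard \cite{Pi}.

The result has limits. It does not contain the theorem of \cite{Li}, which gives ordinary derivatives for smooth data and allows every L\'evy measure. We exclude jumps of index two, except in Section 4. For coupled systems we do not claim global existence, since a Lipschitz decoupling field may cease to exist.

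Section 2 fixes the notation and states an approximation lemma. Section 3 introduces the FBSDE and its decoupling field. The first order derivatives are studied in Section 4. Section 5 treats the second order derivatives and the derivative along the jumps. The integral-PDE is solved in Section 6, which ends with examples. The Appendix contains the proofs of two lemmas.

\section{Preliminaries}

Let $(\Omega,\F,P)$ be a complete probability space. It carries a $k$-dimensional Brownian motion $B$ and an independent Poisson random measure $N$ on $[0,T]\times K$, where $K=\R^\ell\setminus\{0\}$, with intensity $dt\,\lambda(de)$. We put $\varrho(e)=1\wedge|e|$ and $\bar e=e\mathbf 1_{|e|\le1}$, assume $\int\varrho^2d\lambda<\infty$, and denote the compensated measure by $N_\lambda$. The filtration $(\F_t)$ is generated by $B$, $N$ and an independent $\sigma$-field $\F_0$ which supports every law on every $\R^n$. It is augmented as usual. We write $\mathcal S^2$, $\mathcal H^2$ and $\mathcal K^2_\lambda$ for the usual spaces of square integrable c\`adl\`ag processes, Brownian integrands and Poisson integrands. We often use the inequality
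\begin{equation}\label{bdg}
E\sup_r\Big|\int_0^r\!\!\int_K\varphi\,dN_\lambda\Big|^q\le CE\int_0^T\!\!\int_K|\varphi|^q\,\lambda(de)ds,\qquad 1\le q\le2.
\end{equation}

Points of $[0,T]\times\R^d\times\Pt(\R^d)$ are denoted by $p=(t,x,\mu)$, and
\[
|p-p'|:=|t-t'|^{1/2}+|x-x'|+W_2(\mu,\mu').
\]
We sometimes write $F_p$ for $F(p)$. The space $\U[t_0,T]$ consists of the bounded functions on $\{t_0\le t\le T\}$ which are Lipschitz for this distance. A function on $\{t_0\le t<T\}$ is called \emph{H\"older} if it is bounded and H\"older continuous on each slab $\{t_0\le t\le T-\varepsilon\}$.

From Section 4 on, all estimates are meant on such a slab and for time increments at most one. The constants $C$ and $\theta\in(0,1)$ may depend on $\varepsilon$ and on the functions involved, but not on the point. From line to line $C$ may increase and $\theta$ may decrease.

\begin{remark}\label{interp}
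Suppose that for every small $\tau>0$ a bounded function $A$ lies within $C\tau^\theta$ of a function $A_\tau$ satisfying $|A_\tau(p)-A_\tau(p')|\le C\tau^{-1}|p-p'|^\theta$. Then $A$ is H\"older continuous, as the choice $\tau=|p-p'|^{\theta/2}$ shows.
\end{remark}

We shall use the free nilpotent group of step two,
\[
G=\{g=(h,\hh)\in\R^k\times\R^{k\times k}:\ \hh+\hh^\top=h\otimes h\},\qquad (h,\hh)(h',\hh')=(h+h',\hh+\hh'+h\otimes h').
\]
A Lipschitz path $\gamma:[0,1]\to\R^k$ with $\gamma_0=0$ has the \emph{signature} $(\gamma_1,\int\gamma\otimes d\gamma)\in G$. Let $|g|$ be the least length of a path with signature $g$, so that $|h|\le|g|$ and $|\hh|\le|g|^2$. A \emph{broken line} is a path made of finitely many segments parallel to the axes. Every $g$ is the signature of a broken line of length at most $C|g|$: use $k$ segments to produce $h$, and squares in the coordinate planes to correct the antisymmetric part of $\hh$.

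The process $\BB_r=(B_r,\int_0^rB\otimes\circ dB)$ has stationary independent increments in $G$ and scales under the dilations $(h,\hh)\mapsto(\rho h,\rho^2\hh)$. Its second component has mean $\frac r2I$. The density of $\BB_1$ is the heat kernel of $G$, which is a Schwartz function \cite[Chapter 1]{FS}.

In the next lemma, the product $gQ$ means $g+Q$ when the group is Euclidean. The proof is in the Appendix.

\begin{lemma}\label{dyadic}
Consider one of the following settings, where $0<\rho\le1$.
\begin{itemize}
\item[(a)] The group is $\R^k$, $Q_\rho=B_{\rho^2}$ and $1<a<2$.
\item[(b)] The group is $G$, $Q_\rho=\BB_{\rho^2}$ and $2<a<3$.
\item[(c)] The group is $\R^\ell$, $Q_\rho=\int_0^{\rho^\alpha}\!\int_{|e|\le\rho}e\,dN_\lambda$ and $1<a<2$. Here $0<\alpha<2$, and $\int_{|e|\le r}(v\cdot e)^2\lambda(de)$ lies between two positive multiples of $r^{2-\alpha}$ for $r\le1$ and $|v|=1$.
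\end{itemize}
Let $\rho_n=2^{-n}\rho_0\le1$. Suppose that $w_0(g)=ER(gQ_{\rho_0})$ with $|R|\le A$, and that for $n\ge0$
\[
w_{n+1}(g)-w_n(g)=ER_n(gQ_{\rho_{n+1}}),\qquad |R_n(g)|\le A\rho_n^a(1+|g|/\rho_n)^2.
\]
Suppose also that $|w-w_n|\le A\rho_n^a$ on $\{|g|\le\rho_n\}$ for all $n$. Then there are coefficients bounded by $CA$ such that, for $|g|\le\rho_0$,
\[
\Big|w(g)-w(0)-\sum_ic_ih_i-\sum_{i,j}c_{ij}\hh_{ij}\Big|\le CA|g|^a .
\]
In cases {\rm(a)} and {\rm(c)} we have $g=h$ and the second sum is absent. The constant $C$ depends only on $\rho_0$, $a$ and the setting.
\end{lemma}

\section{Mean-field forward and backward SDEs with jumps}

Let $l:K\to\R$ be a Borel function with $|l|\le C\varrho$. For a process $(X,Y,Z,H)$ with values in $\R^d\times\R^m\times\R^{m\times k}\times L^2(\lambda;\R^m)$, put
\[
\Theta=(X,Y),\qquad \Pi=\Big(X,Y,Z,\int_KH(e)l(e)\lambda(de)\Big).
\]
Given $t\le T$, $x\in\R^d$ and $\xi\in L^2(\F_t;\R^d)$, we consider on $[t,T]$ the system
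\begin{equation}\label{fb}
\left\{\begin{aligned}
dX_s&=b(s,\Pi_s,P_{\Pi_s^{t,\xi}})ds+\sigma(s,\Theta_s,P_{\Theta_s^{t,\xi}})dB_s+\int_K\beta(s,\Theta_{s-},P_{\Theta_s^{t,\xi}},e)N_\lambda(ds,de),\\
dY_s&=-f(s,\Pi_s,P_{\Pi_s^{t,\xi}})ds+Z_sdB_s+\int_KH_s(e)N_\lambda(ds,de),\qquad Y_T=\Phi(X_T,P_{X_T^{t,\xi}}).
\end{aligned}\right.
\end{equation}
As in \cite{BLPR,Li}, it is solved twice. With $X_t=\xi$, the unknown is the process $\Pi^{t,\xi}$ whose law appears in the coefficients. With $X_t=x$, these laws are already known, and the solution is denoted by $\Pi^{t,x,\xi}$. Solutions are sought in $\mathcal S^2\times\mathcal S^2\times\mathcal H^2\times\mathcal K^2_\lambda$. The system is \emph{decoupled} if $b$, $\sigma$ and $\beta$ depend only on time, $X$, the law of $X$ and $e$. The following assumption is in force throughout.

\medskip\noindent\textbf{Assumption (H3.1)} The Borel functions $b,\sigma,f,\Phi$ and $\beta(\cdot,e)/\varrho(e)$ are bounded, $\frac12$-H\"older in time, and Lipschitz in the state and in the law (for $W_2$), uniformly in $e$.
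\medskip

The following standard lemma is proved in the Appendix.

\begin{lemma}\label{local}
For every $\Lambda$ there is $\delta_\Lambda>0$ with the following properties. Let $0\le s-t\le\delta_\Lambda$, and consider {\rm(\ref{fb})} on $[t,s]$ with a bounded $\Lambda$-Lipschitz terminal function $\psi$ in place of $\Phi$.
\begin{itemize}
\item[(i)] Both equations have a unique solution. The value $Y_t^{t,x,\xi}$ is deterministic and depends on $\xi$ only through its law. We denote it by $\V_{t,s}\psi(x,P_\xi)$.
\item[(ii)] The function $(r,x,\mu)\mapsto\V_{r,s}\psi(x,\mu)$ belongs to $\U[t,s]$. Both solutions satisfy $Y_r=\V_{r,s}\psi(X_r,P_{X_r^{t,\xi}})$.
\item[(iii)] Suppose that a pair of processes satisfies the two equations with terminal function $\psi'$, and with progressively measurable errors bounded by $\eta$ added to $b$ and $f$. Then the value $Y_t$ of the process started from $x$ is within $C(\eta+\|\psi-\psi'\|_\infty)$ of $\V_{t,s}\psi(x,P_\xi)$, in $L^2$.
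\end{itemize}
In the decoupled case one can take $\delta_\Lambda=T$.
\end{lemma}

\begin{definition}
A function $V\in\U[t_0,T]$ with $V(T,\cdot)=\Phi$ is a \emph{decoupling field} if there is $\delta_*>0$ such that $V(t,\cdot)=\V_{t,s}V(s,\cdot)$ whenever $t_0\le t\le s\le T$ and $s-t\le\delta_*$.
\end{definition}

By backward induction there is at most one decoupling field. By Lemma \ref{local} it exists if $T-t_0$ is small, and it exists for $t_0=0$ in the decoupled case. When it exists, pasting the local solutions shows that (\ref{fb}) is uniquely solvable for $t\ge t_0$, with
\begin{equation}\label{YV}
Y_s=V(s,X_s,P_{X_s^{t,\xi}}),\qquad\text{and in particular}\qquad V(t,x,P_\xi)=Y_t^{t,x,\xi}.
\end{equation}
Thus $V$ is the value function. In Sections 4 and 5 we assume that it exists on $[t_0,T]$.

For any $\R^m$-valued $U\in\U[t_0,T]$ and $\xi$ of law $\mu$, define
\[
\sigma^U(p)=\sigma\big(t,x,U(p),P_{(\xi,U(t,\xi,\mu))}\big),
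\]
and define $\beta^U(p,e)$ in the same way. Then $\sigma^U$ and $\beta^U/\varrho$ belong to $\U[t_0,T]$, uniformly in $e$. When $U$ is clear from the context we write $\sigma_p$ and $\beta_p(e)$.

A \emph{$U$-dynamics} from $p$ is a pair of processes $X,X'$ with $X_t=x$ and $X'_t=\xi$, both of which solve
\[
dX_s=\bb_sds+\sigma^U(s,X_s,\mu_s)dB_s+\int_K\beta^U(s,X_{s-},\mu_s,e)N_\lambda(ds,de),\qquad\mu_s=P_{X'_s}.
\]
Each has its own progressively measurable drift $\bb$, with components bounded by $\|b\|_\infty$. By (\ref{YV}), $(X^{t,x,\xi},X^{t,\xi})$ is a $V$-dynamics.

Once the initial time $t$ is fixed, $B_r$ and $\BB_r$ denote increments over $[t,t+r]$, and
\[
J_r^p=\int_t^{t+r}\!\!\int_K\beta_p(e)N_\lambda(ds,de).
\]
We have $\|X_{t+r}-x\|_{L^2}+W_2(\mu_{t+r},\mu)\le C\sqrt r$. The It\^o isometry then gives
\begin{equation}\label{euler}
\|X_{t+r}-x-\sigma_pB_r-J_r^p\|_{L^2}\le Cr.
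\end{equation}
The same bound holds for $X'$, conditionally on $\F_t$. Hence the law flows of any two $U$-dynamics from $p$ are at distance at most $Cr$ at time $t+r$.

\section{First order derivatives of $V$}

In this section only (H3.1) is assumed. Let $U$ be given, and let $\phi_i^\tau$ be the flow of the Lipschitz vector field $\sigma_i^U(t,\cdot,\mu)$, the $i$-th column of $\sigma^U$. We put
\[
D_iF(p)=\frac d{d\tau}F(t,\phi_i^\tau(x),\mu)\Big|_{\tau=0},\qquad D_\sigma F=(D_1F,\dots,D_kF).
\]

\begin{theorem}\label{first}
The derivative $D_\sigma V$ exists for $t<T$ and is H\"older. For every $a\in(1,2)$, the function $U=V$ satisfies
\begin{equation}\label{exp1}
|U(t,x+\sigma_ph,\mu)-U(p)-D_\sigma U(p)h|\le C|h|^a,\qquad h\in\R^k.
\end{equation}
\end{theorem}

\begin{proof}
Fix $p$, let $\mu_s=P_{X_s^{t,\xi}}$, and put $F(r,h,j)=V(t+r,x+\sigma_ph+j,\mu_{t+r})$. Let $0\le r<r'\le\delta$ and $p'=(t+r,x+\sigma_ph+j,\mu_{t+r})$. The law flow of the FBSDE started at $p'$ is again $(\mu_s)$. Since $f$ is bounded, (\ref{YV}) and (\ref{euler}) give
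\[
V(p')=EV\big(t+r',\,x+\sigma_ph+j+\sigma_{p'}B_{r'-r}+J^{p'}_{r'-r},\,\mu_{t+r'}\big)+O(\delta).
\]
Replacing the coefficients at $p'$ by those at $p$ costs at most $C\sqrt\delta\,|p-p'|$, because $V$ is Lipschitz. Hence
\begin{equation}\label{key1}
|F(r,h,j)-EF(r',h+B_{r'-r},j+J^p_{r'-r})|\le C\sqrt\delta\,(\sqrt\delta+|h|+|j|).
\end{equation}

Take $\rho_0^2\le\varepsilon/2$ and $\delta_n=\rho_n^2$. Put $w(h)=F(0,h,0)$ and $w_n(h)=EF(\delta_n,h+B_{\delta_n},J^p_{\delta_n})$. By (\ref{key1}), $|w-w_n|\le C\rho_n^2$ for $|h|\le\rho_n$. As $B$ and $J^p$ are independent, $w_{n+1}-w_n=ER_n(\cdot+B_{\delta_{n+1}})$, where
\[
R_n(h)=E\big[F(\delta_{n+1},h,J^p_{\delta_{n+1}})-F(\delta_n,h+B_{\delta_n}-B_{\delta_{n+1}},J^p_{\delta_n})\big].
\]
Conditioning on $J^p_{\delta_{n+1}}$ and using (\ref{key1}), we find $|R_n(h)|\le C\rho_n^2(1+|h|/\rho_n)$. The function $F$ is bounded, so Lemma \ref{dyadic}(a) applies. It gives the expansion (\ref{exp1}) for $|h|\le\rho_0$, with some matrix in place of $D_\sigma V(p)$. For larger $h$ the expansion follows from the Lipschitz bound.

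Since $\phi_i^\tau(x)=x+\tau\sigma_i(p)+O(\tau^2)$, this matrix is $D_\sigma V(p)$. It is H\"older by Remark \ref{interp}, applied to difference quotients.
\end{proof}

Whenever $D_\sigma U$ exists, we define
\[
IU(p)=\int_K\big(U(t,x+\beta_p(e),\mu)-U(p)\big)l(e)\lambda(de),\qquad\pi^U(p)=(x,U(p),D_\sigma U(p),IU(p)),
\]
\[
b^U(p)=b\big(t,\pi^U(p),P_{\pi^U(t,\xi,\mu)}\big),\qquad f^U(p)=f\big(t,\pi^U(p),P_{\pi^U(t,\xi,\mu)}\big).
\]

\begin{lemma}\label{ident}
Let $U\in\U[t_0,T]$ satisfy {\rm(\ref{exp1})} for some $a\in(1,2)$. Let $X$ be either component of a $U$-dynamics. Suppose that $Y_s=U(s,X_s,\mu_s)$ is an It\^o process with bounded drift and with integrands $Z\in\mathcal H^2$ and $H\in\mathcal K^2_\lambda$. Then, almost everywhere,
\[
Z_s=D_\sigma U(s,X_s,\mu_s),\qquad H_s(e)=U\big(s,X_{s-}+\beta^U(s,X_{s-},\mu_s,e),\mu_s\big)-U(s,X_{s-},\mu_s).
\]
\end{lemma}

\begin{proof}
Fix $s<T$, condition on $\F_s$, and put $p=(s,X_s,\mu_s)$. The point $p'=(s+\delta,X_s+J^p_\delta,\mu_{s+\delta})$ is independent of the increment $B_\delta$. By (\ref{euler}) and by (\ref{exp1}) at $p'$,
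\[
Y_{s+\delta}=U(p')+D_\sigma U(p')B_\delta+O(\delta^{a/2})\quad\text{in }L^2.
\]
The function $D_\sigma U$ is continuous by Remark \ref{interp}. Hence $\delta^{-1}E[Y_{s+\delta}B_\delta^\top|\F_s]\to D_\sigma U(p)$. By the It\^o isometry, the same quantity equals $\delta^{-1}E[\int_s^{s+\delta}Z_rdr|\F_s]+O(\sqrt\delta)$. This tends to $Z_s$ in $L^2(ds\,dP)$, which proves the first formula.

At each atom $(s,e)$ of $N$, both sides of the second formula equal the jump of $Y$. Their squared difference therefore has zero integral against $N$. It is predictable, so it also has zero integral against $\lambda(de)ds$.
\end{proof}

\begin{corollary}[Representation formulas]\label{rep}
Both solutions of {\rm(\ref{fb})} satisfy $\Pi_s=\pi^V(s,X_s,\mu_s)$ almost everywhere, where $\mu_s=P_{X_s^{t,\xi}}$. Their drift and driver are $b^V(s,X_s,\mu_s)$ and $f^V(s,X_s,\mu_s)$.
\end{corollary}

\section{Second order derivatives of $V$}

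For $\nu,\nu'\in\Pt(\R^{d+m})$, let $d_*(\nu,\nu')$ be the supremum of $\int\varphi\,d(\nu-\nu')$ over all $\varphi\in C^2$ with $|\nabla\varphi|\le1$ and $|\nabla^2\varphi|\le1$.

\medskip\noindent\textbf{Assumption (H5.1)} The coefficient $\sigma$ is Lipschitz in time, and Lipschitz in the law for $d_*$. It is differentiable in $(x,y)$, and this derivative has the regularity required of $\sigma$ in (H3.1).

\medskip\noindent\textbf{Assumption (H5.2)} There is $\alpha\in(0,2)$ such that $\int_{|e|\le r}|e|^2\lambda(de)\le Cr^{2-\alpha}$ for $r\le1$.
\medskip

The condition on the law in (H5.1) holds when the Lions derivative $\partial_\mu\sigma$ and its derivative in the extra variable are bounded and continuous, as in \cite{Li}. A dyadic decomposition shows that (H5.2) implies
\begin{equation}\label{tails}
\lambda(|e|>r)\le Cr^{-\alpha},\qquad\int_{|e|\le r}|e|^s\lambda(de)\le C_sr^{s-\alpha}\quad(s>\alpha,\ r\le1).
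\end{equation}
We assume (H5.1) and (H5.2) from now on, and fix $q\in(\alpha\vee1,2)$. By (\ref{bdg}),
\begin{equation}\label{Jq}
E\sup_{s\le r}|J_s^p|\le Cr^{1/q},\qquad E|J_r^p-J_r^{p'}|\le Cr^{1/q}|p-p'|,
\end{equation}
where in the second bound both integrals are taken over the same interval. Since $1/q>1/2$, the jumps are of smaller order than the Brownian motion in $L^1$.

Let $U\in\U[t_0,T]$ satisfy (\ref{exp1}) for some $a\in(1,2)$. By the chain rule,
\[
\sigma'_{ij}:=D_i\sigma_j^U=\partial_x\sigma_j\,\sigma_i^U+\partial_y\sigma_j\,D_iU
\]
exists and is H\"older. We write $\sigma'h$ for the matrix with columns $\sum_i\sigma'_{ij}h_i$, and put
\[
M_p(g)=x+\sigma_ph+\sum_{i,j}\sigma'_{ij}(p)\hh_{ij},\qquad\hat b=b^U-\frac12\sum_i\sigma'_{ii}.
\]
The functions $b^U$ and $f^U$ are also H\"older. Indeed, $D_\sigma U$ is H\"older, and
\[
|IU(p)-IU(p')|\le C\int\min(\varrho,|p-p'|)\,\varrho\,d\lambda\le C|p-p'|^{2-q}.
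\]
The law arguments are handled by an optimal coupling and Jensen's inequality.

We shall also need the following property, for every $U$-dynamics:
\begin{equation}\label{time}
|U(t+r,x,\mu_{t+r})-U(p)|\le Cr^{(1+\theta)/2}.
\end{equation}
It holds for $U=V$. To see this, put $p_r=(t+r,x,\mu_{t+r})$. By (\ref{euler}) and (\ref{Jq}),
\[
V(p)=EV(t+r,x+\sigma_{p_r}B_r,\mu_{t+r})+O(r^{1/q}).
\]
By (\ref{exp1}) at $p_r$, the expectation equals $V(p_r)+O(r^{a/2})$.

\begin{lemma}\label{milstein}
Let $U\in\U[t_0,T]$ satisfy {\rm(\ref{exp1})} for some $a\in(1,2)$, and {\rm(\ref{time})}. For every $U$-dynamics from $p$, and all $h\in\R^k$ and $v\in\R^d$,
\begin{gather}
|\sigma^U(t+r,x+\sigma_ph+v,\mu_{t+r})-\sigma_p-\sigma'_ph|\le C|v|+C(|h|+\sqrt r)^{1+\theta},\label{sig}\\
E|X_{t+r}-M_p(\BB_r)-r\hat b_p-J_r^p|\le Cr^{1+\theta}+E\int_t^{t+r}|\bb_s-b^U_p|ds.\label{mil}
\end{gather}
\end{lemma}

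\begin{proof}
Since $\sigma^U$ is Lipschitz, we may take $v=0$ in (\ref{sig}). Combining (\ref{exp1}) with (\ref{time}) at the point $(t,x+\sigma_ph,\mu)$ gives
\begin{equation}\label{joint}
U(t+r,x+\sigma_ph,\mu_{t+r})=U(p)+D_\sigma U(p)h+O\big((|h|+\sqrt r)^{1+\theta}\big).
\end{equation}
Let $\Theta_r=(X'_{t+r},U(t+r,X'_{t+r},\mu_{t+r}))$. By (\ref{euler}), (\ref{Jq}) and (\ref{joint}),
\[
\Theta_r=\Theta_0+AB_r+O(r^{(1+\theta)/2})\quad\text{in }L^1,
\]
with a bounded $\F_t$-measurable matrix $A$. Since $AB_r$ is centered given $\F_t$, Taylor's formula yields $d_*(P_{\Theta_r},P_{\Theta_0})\le Cr^{(1+\theta)/2}$. By (H5.1), the time and law arguments of $\sigma$ can therefore be frozen at this cost. A Taylor expansion of $\sigma$ in $(x,y)$, together with (\ref{joint}), proves (\ref{sig}).

For (\ref{mil}), apply (\ref{sig}) at time $t+s$ with $h=B_s$ and $v=X_{t+s}-x-\sigma_pB_s$. By (\ref{euler}), $v=J^p_s+O(s)$ in $L^2$. The Burkholder--Davis--Gundy inequality in $L^1$ and (\ref{Jq}) then show that the Brownian integral in $X_{t+r}$ differs from
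\[
\int_0^r(\sigma_p+\sigma'_pB_s)dB_s=M_p(\BB_r)-x-\frac r2\sum_i\sigma'_{ii}(p)
\]
by at most $C(r^{1/2+1/q}+r^{1+\theta/2})$ in $L^1$. By (\ref{bdg}), the $q$-th moment of the difference between the Poisson integral and $J^p_r$ is at most $Cr^{1+q/2}\int\varrho^qd\lambda$. This gives (\ref{mil}).
\end{proof}

We can now improve (\ref{key1}). Fix $p$, let $\mu_s=P_{X_s^{t,\xi}}$, and define for $g\in G$ and $j\in\R^d$
\begin{equation}\label{F2}
F(r,g,j)=V\big(t+r,M_p(g)+r\hat b_p+j,\mu_{t+r}\big)+rf^V_p.
\end{equation}
This function is bounded, and it is Lipschitz in $j$.

\begin{proposition}\label{key2}
For $0\le r<r'\le\delta\le\varepsilon/2$,
\[
|F(r,g,j)-EF(r',g\BB_{r'-r},j+J^p_{r'-r})|\le C\delta^{1+\theta}\omega,\qquad\omega:=1+\delta^{-1}|g|^2+\delta^{-1/q}|j|.
\]
\end{proposition}

\begin{proof}
Put $u=r'-r$ and $p'=(t+r,M_p(g)+r\hat b_p+j,\mu_{t+r})$. Then $|p-p'|\le C\sqrt\delta\,\omega$. By Corollary \ref{rep}, (\ref{mil}) and the H\"older continuity of $b^V$ and $f^V$,
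\[
V(p')=EV\big(t+r',M_{p'}(\BB_u)+u\hat b_{p'}+J_u^{p'},\mu_{t+r'}\big)+uf^V_{p'}+O(\delta^{1+\theta}).
\]
Write $\BB_u=(h',\hh')$. By the group law, the space argument above exceeds $M_p(g\BB_u)+r'\hat b_p+j+J^p_u$ by
\[
(\sigma_{p'}-\sigma_p-\sigma'_ph)h'+\sum_{i,n}\big(\sigma'_{in}(p')-\sigma'_{in}(p)\big)\hh'_{in}+u(\hat b_{p'}-\hat b_p)+(J_u^{p'}-J_u^p).
\]
For the first term we use (\ref{sig}) with $|v|\le C(|g|^2+\delta+|j|)\le C\delta^{1/q}\omega$. Its $L^1$ norm is thus at most $C\sqrt\delta\,(\delta^{1/q}+\delta^{(1+\theta)/2})\omega$. The second and third terms, and also $u(f^V_{p'}-f^V_p)$, are bounded in $L^1$ by $C\delta|p-p'|^\theta\le C\delta^{1+\theta/2}\omega$. By (\ref{Jq}), the last term is bounded in $L^1$ by $C\delta^{1/q+1/2}\omega$. Since $V$ is Lipschitz, the claim follows.
\end{proof}

To pass between expansions and iterated derivatives, we use broken lines. Let $\gamma$ be a broken line of length $\tau\le1$ and signature $g$. Let $x^\gamma$ be the point reached from $x$ by the corresponding composition of the flows $\phi_i$.

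Suppose first that $D_\sigma U$ exists and is H\"older. Integrating $dU=\sum_jD_jU\,d\gamma^j$ gives $U(t,x^\gamma,\mu)=U(p)+D_\sigma U(p)h+O(\tau^{1+\theta})$. Since $x^\gamma=x+\sigma_ph+O(\tau^2)$, we obtain (\ref{exp1}) with $a=1+\theta$. Integrating $dx=\sum_j\sigma_jd\gamma^j$ and $d\sigma_j=\sum_i\sigma'_{ij}d\gamma^i$ gives
\begin{equation}\label{broken}
x^\gamma=M_p(g)+O(\tau^{2+\theta}).
\end{equation}
If the $D_iD_jU$ also exist and are H\"older, the same double integration applies to $U$. Together with (\ref{broken}) it gives
\begin{equation}\label{exp2}
\Big|U(t,M_p(g),\mu)-U(p)-\sum_iD_iU(p)h_i-\sum_{i,j}D_iD_jU(p)\hh_{ij}\Big|\le C|g|^{2+\theta},\qquad g\in G.
\end{equation}
For large $|g|$ this bound is trivial.

\begin{theorem}\label{second}
Under {\rm(H3.1)}, {\rm(H5.1)} and {\rm(H5.2)}, all derivatives $D_iD_jV$ exist for $t<T$ and are H\"older.
\end{theorem}

\begin{proof}
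Let $\delta_n=\rho_n^2$. With $F$ as in (\ref{F2}), put $w(g)=F(0,g,0)$ and $w_n(g)=EF(\delta_n,g\BB_{\delta_n},J^p_{\delta_n})$. Then $w_{n+1}(g)-w_n(g)=ER_n(g\BB_{\delta_{n+1}})$, where
\[
R_n(g)=E\big[F(\delta_{n+1},g,J^p_{\delta_{n+1}})-F(\delta_n,g\BB_{\delta_{n+1}}^{-1}\BB_{\delta_n},J^p_{\delta_n})\big].
\]
Proposition \ref{key2} and (\ref{Jq}) give $|R_n(g)|\le C\rho_n^{2+2\theta}(1+|g|/\rho_n)^2$. They also give $|w-w_n|\le C\rho_n^{2+2\theta}$ for $|g|\le\rho_n$. By Lemma \ref{dyadic}(b), there are bounded $c_i(p)$ and $c_{ij}(p)$ such that, for small $g$,
\[
V(t,M_p(g),\mu)=V(p)+\sum_ic_i(p)h_i+\sum_{i,j}c_{ij}(p)\hh_{ij}+O(|g|^{2+\theta}).
\]
Comparison with (\ref{exp1}) shows that $c_i=D_iV$.

Let $x'=\phi_i^\tau(x)$ and $p'=(t,x',\mu)$. We compute
\[
V(t,\phi_j^\tau(x'),\mu)-V(t,\phi_j^{-\tau}(x'),\mu)
\]
in two ways, using (\ref{broken}). The expansion at $p'$ gives $2\tau D_jV(p')+O(|\tau|^{2+\theta})$. The expansion at $p$, along the two broken lines with two segments, gives $2\tau D_jV(p)+2\tau^2c_{ij}(p)+O(|\tau|^{2+\theta})$. Therefore
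\[
D_jV(p')=D_jV(p)+\tau c_{ij}(p)+O(|\tau|^{1+\theta}).
\]
So $D_iD_jV=c_{ij}$, and this function is H\"older by Remark \ref{interp}.
\end{proof}

So far $\beta$ has had no particular structure. To give a meaning to the compensated jump integral we need one more assumption.

\medskip\noindent\textbf{Assumption (H5.3)} We have $\beta(\cdot,e)=\kappa(\cdot)\bar e+\beta^\circ(\cdot,e)$. For some $\alpha'>\alpha$, the $d\times\ell$ matrix $\kappa$ and the function $\beta^\circ(\cdot,e)/\varrho(e)^{\alpha'}$ have the regularity required in (H3.1). Moreover, either $\kappa\equiv0$, or $\alpha\ge1$ and
\begin{equation}\label{lower}
\int_{|e|\le r}(v\cdot e)^2\lambda(de)\ge cr^{2-\alpha}\qquad(r\le1,\ |v|=1)
\end{equation}
for some $c>0$.
\medskip

If $\alpha<1$, this holds automatically with $\kappa=0$ and $\alpha'=1$. Condition (\ref{lower}) concerns $\lambda$ alone and holds, for instance, for isotropic and for cylindrical stable noise. The matrix $\kappa$ may degenerate arbitrarily. We define $\kappa_p$ and $\beta^\circ_p$ in the same way as $\sigma_p$.

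\begin{theorem}\label{jump}
Assume in addition {\rm(H5.3)}. There are $a\in(\alpha\vee1,2)$ and a bounded matrix $D_\kappa V$ such that $U=V$ satisfies
\begin{equation}\label{exp3}
|U(t,x+\kappa_pe,\mu)-U(p)-D_\kappa U(p)e|\le C|e|^a,\qquad e\in\R^\ell.
\end{equation}
\end{theorem}

\begin{proof}
There is nothing to prove if $\kappa\equiv0$. Otherwise let $\delta_n=\rho_n^\alpha$, so that $\rho_n\le\delta_n^{1/q}$. Measuring time from $t$, put
\[
J^n=J^p_{\delta_n}-\int_0^{\delta_n}\!\!\int_{|e|\le\rho_n}\beta^\circ_p(e)\,dN_\lambda .
\]
By (\ref{tails}), the subtracted term has $L^1$ norm at most $C\delta_n\rho_n^{\alpha'-\alpha}\le C\delta_n^{1+\theta}$. With $F$ as in (\ref{F2}), let
\[
w(e)=F(0,0,\kappa_pe),\qquad w_n(e)=EF(\delta_n,\BB_{\delta_n},\kappa_pe+J^n).
\]
Proposition \ref{key2} gives $|w-w_n|\le C\delta_n^{1+\theta}$ for $|e|\le\rho_n$.

Let $S=Q_{\rho_{n+1}}$ be the variable of Lemma \ref{dyadic}(c). The atoms of $N$ in $[0,\delta_{n+1}]\times\{|e|\le\rho_{n+1}\}$ enter $J^n$ and $J^{n+1}$ only through $\kappa_pS$. Hence $S$ is independent of $(\BB,J^n-\kappa_pS,J^{n+1}-\kappa_pS)$. It follows that $w_{n+1}-w_n=ER_n(\cdot+S)$, where
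\[
R_n(e)=E\big[F(\delta_{n+1},\BB_{\delta_{n+1}},\kappa_pe+J^{n+1}-\kappa_pS)-F(\delta_n,\BB_{\delta_n},\kappa_pe+J^n-\kappa_pS)\big].
\]
Up to $O(\delta_n^{1+\theta})$ in $L^1$, the difference $J^n-J^{n+1}$ is the increment of $J^p$ over $[\delta_{n+1},\delta_n]$. Also $E|J^{n+1}-\kappa_pS|\le C\delta_n^{1/q}$. Conditioning on the noise up to time $\delta_{n+1}$ and applying Proposition \ref{key2}, we obtain
\[
|R_n(e)|\le C\delta_n^{1+\theta}(1+|e|/\rho_n).
\]
In the same way, $w_0$ is a bounded function smoothed by $Q_{\rho_0}$. Lemma \ref{dyadic}(c) now applies with $a=\alpha(1+\theta)$, where $\theta$ is taken so small that $a<2$. For $|e|>\rho_0$, the Lipschitz bound suffices.
\end{proof}

If $U$ satisfies (\ref{exp3}), then $D_\kappa U$ is H\"older by Remark \ref{interp}. The integral
\[
\mathcal JU(p)=\int_K\big(U(t,x+\beta_p(e),\mu)-U(p)-D_\kappa U(p)\bar e\big)\lambda(de)
\]
then converges absolutely, since its integrand is $O(\varrho^{a\wedge\alpha'})$ and $a\wedge\alpha'>\alpha$. The integrand is also H\"older in $p$, uniformly in $e$. Interpolating between these two bounds shows that $\mathcal JU$ is H\"older.

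\section{Related integral-PDEs of mean-field type}

In this section we assume (H3.1) and (H5.1)--(H5.3). Let $U\in\U[t_0,T]$ have a H\"older derivative $D_\sigma U$. Put
\[
\tilde b_p=b^U_p-\frac12\sum_iD_i\sigma^U_i(p)-\int_K\beta^\circ_p(e)\lambda(de).
\]
Let $\mu^\delta$ be the law at time $t+\delta$ of the solution of the Lipschitz McKean--Vlasov equation
\[
dX'_s=b^U(t,\xi,\mu)ds+\sigma^U(s,X'_s,P_{X'_s})dB_s+\int_K\beta^U(s,X'_{s-},P_{X'_s},e)N_\lambda(ds,de),\qquad X'_t=\xi .
\]
The \emph{transport curve} from $p$ is $p_\delta=(t+\delta,x+\delta\tilde b_p,\mu^\delta)$. We define
\[
\mathcal DU(p)=\lim_{\delta\downarrow0}\frac{U(p_\delta)-U(p)}\delta .
\]

\begin{definition}\label{classical}
A function $U\in\U[t_0,T]$ with values in $\R^m$ is a \emph{classical solution} if:
\begin{itemize}
\item[(i)] $D_iU$ and $D_iD_jU$ exist for $t<T$ and are H\"older;
\item[(ii)] on each slab, {\rm(\ref{exp3})} holds for some $a\in(\alpha\vee1,2)$;
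\item[(iii)] the limit $\mathcal DU$ exists, uniformly on each slab;
\item[(iv)] $U(T,\cdot)=\Phi$, and at every point with $t<T$,
\begin{equation}\label{pde}
\mathcal DU+\frac12\sum_{i=1}^kD_i^2U+\mathcal JU+f^U=0.
\end{equation}
\end{itemize}
\end{definition}

\begin{remark}
Suppose that $U$ is smooth. By It\^o's formula for flows of laws \cite[Theorem 2.1]{Li}, $\mathcal DU$ is the sum of $\partial_tU+\partial_xU\,\tilde b$ and of the terms of \cite[(9.1)]{Li} that contain $\partial_\mu U$. Moreover,
\[
\frac12\sum_iD_i^2U+\mathcal JU+\partial_xU\,\tilde b=\partial_xU\,b^U+\frac12{\rm tr}\big(\sigma_p\sigma_p^\top\partial_x^2U\big)+\int_K\big(U(t,x+\beta_p,\mu)-U-\partial_xU\,\beta_p\big)d\lambda .
\]
Thus {\rm(\ref{pde})} is equation {\rm(9.1)} of \cite{Li}, extended to coupled systems.
\end{remark}

The following lemma takes the place of It\^o's formula.

\begin{lemma}\label{ito}
Let $U\in\U[t_0,T]$ satisfy {\rm(i)} and {\rm(ii)} of Definition \ref{classical}, and {\rm(\ref{time})}. Consider a $U$-dynamics from $p$ whose drifts are within $\eta$ of $b^U(s,X_s,\mu_s)$ and $b^U(s,X'_s,\mu_s)$, respectively. Then
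\[
\Big|EU(t+\delta,X_{t+\delta},\mu_{t+\delta})-U(p_\delta)-\delta\Big(\frac12\sum_iD_i^2U+\mathcal JU\Big)(p)\Big|\le C\delta(\delta^\theta+\eta).
\]
\end{lemma}

\begin{proof}
By (i), the expansions (\ref{exp1}) and (\ref{exp2}) hold, so Lemma \ref{milstein} applies.

\smallskip\noindent\emph{Step 1. Freezing.} Since $b^U$ is H\"older, Gronwall's lemma gives $W_2(\mu_{t+\delta},\mu^\delta)\le C\delta(\delta^\theta+\eta)$. Over $[t,t+\delta]$, put
\[
\Gamma=\iint\bar e\,dN_\lambda,\qquad A=\iint\beta^\circ_p(e)\,dN,\qquad y=x+\delta\tilde b_p+\kappa_p\Gamma+A.
\]
Then $y=x+\delta\hat b_p+J^p_\delta$. By (\ref{mil}), up to the permitted error, the expectation in the statement equals
\[
EU\big(t+\delta,\,y+M_p(\BB_\delta)-x,\,\mu^\delta\big).
\]

\smallskip\noindent\emph{Step 2. The Brownian part.} The point $p'=(t+\delta,y,\mu^\delta)$ is independent of $\BB_\delta$. By (\ref{sig}) with $h=0$, and by (\ref{Jq}), we have $E|\sigma_{p'}-\sigma_p|\le C\delta^{(1+\theta)/2}$. Also $E|\sigma'_{p'}-\sigma'_p|\le C\delta^\theta$. We may therefore replace $y+M_p(\BB_\delta)-x$ by $M_{p'}(\BB_\delta)$. Now (\ref{exp2}) at $p'$ and the H\"older continuity of $D_i^2U$ show that the expectation equals
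\[
EU(p')+\frac\delta2\sum_iD_i^2U(p)+O(\delta^{1+\theta}).
\]

\smallskip\noindent\emph{Step 3. The jump part.} Put
\[
\Psi(e,j)=U(t+\delta,x+\delta\tilde b_p+\kappa_{p_\delta}e+j,\mu^\delta)-U(p_\delta)-D_\kappa U(p_\delta)e .
\]
This function is Lipschitz, and $|\Psi(e,j)|\le C(|e|^a+|j|)$. We have $E\Gamma=0$ and $|\kappa_{p_\delta}-\kappa_p|E|\Gamma|\le C\delta^{1/2+1/q}$. Hence
\[
EU(p')-U(p_\delta)=E\Psi(\Gamma,A)+O(\delta^{1+\theta}).
\]

Let $\rho=\delta^s$, with $s\in(0,1/8)$ so small that $a(1-s\alpha)>1$. Call an atom of $N$ large if $|e|>\rho$. The number $n$ of large atoms is Poisson with mean $\delta\lambda_\rho$, where $\lambda_\rho\le C\rho^{-\alpha}$. Write
\[
(\Gamma,A)=(\Gamma^\circ,A^\circ)+\sum_{\text{large}}(\bar e,\beta^\circ_p(e)),
\]
where the two terms on the right are independent. By (\ref{bdg}) and (\ref{tails}),
\[
E|\Gamma^\circ|^a+E|A^\circ|\le C\big(\delta\rho^{a-\alpha}+(\delta\rho^{-\alpha})^a+\delta\rho^{\alpha'-\alpha}\big)\le C\delta^{1+\theta}.
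\]
In particular, $E|\Gamma^\circ|+E|A^\circ|\le C\sqrt\delta$.

The event $\{n=0\}$ thus contributes $O(\delta^{1+\theta})$ to $E\Psi(\Gamma,A)$. The event $\{n\ge2\}$ contributes $O((\delta\lambda_\rho)^2)$. The event $\{n=1\}$ contributes
\[
\delta\int_{|e|>\rho}\Psi(\bar e,\beta^\circ_p(e))\lambda(de)+O\big(\delta\lambda_\rho(\sqrt\delta+\delta\lambda_\rho)\big).
\]
Since $\lambda_\rho\le C\delta^{-1/4}$, all these errors are $O(\delta^{1+\theta})$. By (\ref{tails}), the same integral over $\{|e|\le\rho\}$ is $O(\delta^\theta)$. Finally, the integral over $K$ equals $\mathcal JU(p_\delta)+O(\sqrt\delta)$, which is $\mathcal JU(p)+O(\delta^\theta)$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
Assume {\rm(H3.1)} and {\rm(H5.1)--(H5.3)}, and let $t_0\in[0,T)$. A function is a classical solution of {\rm(\ref{pde})} on $[t_0,T]$ if and only if it is the decoupling field of {\rm(\ref{fb})} on $[t_0,T]$.

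In particular, there is at most one classical solution, and it is given by $V(t,x,P_\xi)=Y_t^{t,x,\xi}$. It exists on $[0,T]$ if the system is decoupled. In general it exists at least when $T-t_0$ is small.
\end{theorem}

\begin{proof}
\emph{Step 1. Existence.} Let $V$ be a decoupling field. Theorems \ref{first}, \ref{second} and \ref{jump} give (i) and (ii) of Definition \ref{classical}, and we have seen that (\ref{time}) holds. By Corollary \ref{rep}, Lemma \ref{ito} applies to $(X^{t,x,\xi},X^{t,\xi})$ with $\eta=0$. The backward equation and the H\"older continuity of $f^V$ give
\[
EV(t+\delta,X_{t+\delta},\mu_{t+\delta})=V(p)-\delta f^V(p)+O(\delta^{1+\theta}).
\]
Therefore
\[
\Big|\frac{V(p_\delta)-V(p)}\delta+\Big(\frac12\sum_iD_i^2V+\mathcal JV+f^V\Big)(p)\Big|\le C\delta^\theta,
\]
which proves (iii) and (iv).

\smallskip\noindent\emph{Step 2. A classical solution gives approximate solutions of the FBSDE.} Let $U$ be a classical solution, with Lipschitz constant $\Lambda$. By (iii) and (iv), $|U(p_\delta)-U(p)|\le C\delta$ on each slab. This implies (\ref{time}).

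Fix $t_0\le t<s<T$ with $s-t\le\delta_\Lambda$, and let $\eta>0$. The drift $b^U$ is only H\"older. Inf-convolution of its components on the slab $[t_0,s]$ gives a Lipschitz function $b_\eta$ with $|b_\eta-b^U|\le\eta$ there. Let $(X,X')$ be the $U$-dynamics from $p$ with drifts $b_\eta(r,X_r,\mu_r)$ and $b_\eta(r,X'_r,\mu_r)$. It exists and is unique, because its coefficients are Lipschitz. Put
\[
Y_r=U(r,X_r,\mu_r),\qquad\mathcal M_r=Y_r+\int_t^rf^U(u,X_u,\mu_u)du .
\]
The Markov property, Lemma \ref{ito}, (iii) and (iv) give
\[
|E[\mathcal M_{r+\delta}-\mathcal M_r|\F_r]|\le\delta(C\eta+o(1))\qquad(\delta\to0),
\]
uniformly in $r$ and $\omega$. Summing over finer and finer partitions, we get $|E[\mathcal M_{r'}-\mathcal M_r|\F_r]|\le C\eta(r'-r)$ for $r\le r'$.

By the Doob--Meyer decomposition, $\mathcal M$ is a square integrable martingale plus a drift bounded by $C\eta$. The martingale representation theorem provides integrands $Z$ and $H$. Lemma \ref{ident} identifies them, and shows that $\Pi_r=\pi^U(r,X_r,\mu_r)$. The same argument applies to $X'$. Hence these processes satisfy the two equations (\ref{fb}) on $[t,s]$, with terminal function $U(s,\cdot)$ and with errors at most $C\eta$ in $b$ and $f$.

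\smallskip\noindent\emph{Step 3. Uniqueness.} Lemma \ref{local}(iii) gives $|U(p)-\V_{t,s}U(s,\cdot)(x,\mu)|\le C\eta$, with $C$ independent of $\eta$. Letting $\eta\to0$, we obtain $U(t,\cdot)=\V_{t,s}U(s,\cdot)$ for $s<T$.

It remains to reach $s=T$. Let $V$ be the decoupling field on a short interval ending at $T$. For $t<s<T$, with $t$ close to $T$, Lemma \ref{local}(iii) gives
\[
\|U(t,\cdot)-V(t,\cdot)\|_\infty\le C\|U(s,\cdot)-V(s,\cdot)\|_\infty\le C\sqrt{T-s}.
\]
Letting $s\uparrow T$ shows that $U=V$ near $T$. Thus $U$ is a decoupling field.
\end{proof}

If $\sigma\equiv0$, then (H5.1) is void. For pure jump noise, Theorem \ref{main} therefore uses no derivative of any coefficient in the state or the law. We end with three examples, all with $m=1$.

\begin{remark}\label{ex1}
The operator $\mathcal D$ cannot be split into its parts. Take $d=2$, $k=1$, $\sigma=(1,0)^\top$, $b=(0,1)^\top$ and $\beta=f=0$. Let $\chi(z)=1\wedge|z|$ and $\Phi(x,\mu)=\chi(x_2)+\chi(\int y_2\,\mu(dy))$. Then
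\[
V(t,x,\mu)=\chi(x_2+T-t)+\chi\Big(\int y_2\,\mu(dy)+T-t\Big).
\]
For every $t<T$ there are points at which none of $\partial_tV$, $\partial_xV$ and $\partial_\mu V$ exists.
\end{remark}

\begin{remark}
Assumption {\rm(H5.1)} cannot be omitted from Theorem \ref{second}. Take $d=k=1$, $b=\beta=0$, $\sigma(x)=1+\chi(x)$, $\Phi(x)=\sin x$ and $f(x)=\frac12\sigma(x)^2\sin x$. Then $V=\sin x$, and $D_1V=\sigma(x)\cos x$ is not differentiable at $x=0$.
\end{remark}

\begin{remark}
Condition {\rm(\ref{lower})} cannot be omitted from Theorem \ref{main}. Take $d=\ell=1$, $\sigma=b=f=0$ and $\beta=\bar e$. With $r_n=2^{-3^n}$, let
\[
\lambda=\sum_{n\ge1}\frac{2^n}{r_n}(\delta_{r_n}+\delta_{-r_n}),\qquad\Phi(x)=\sum_{n\ge1}2^{-n}r_n\sin\frac{2\pi x}{r_n}.
\]
Then {\rm(H5.2)} holds for every $\alpha>1$, and $\Phi$ is bounded and Lipschitz. The ratio $r_j/r_n$ is an integer for $j\le n$. Hence
\[
\psi_n:=\int\Big(1-\cos\frac{2\pi e}{r_n}\Big)\lambda(de)\le C\sum_{j>n}\frac{2^jr_j}{r_n^2}
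\]
is bounded in $n$. We have $V=\sum_nc_nr_n\sin(2\pi x/r_n)$, where $c_n=2^{-n}e^{-(T-t)\psi_n}$. Since $\sin z\le z$ for $z\ge0$,
\[
V(t,r_n)-V(t,0)-r_n\partial_xV(t,0)\le-2\pi c_nr_n .
\]
Multiplying by the mass $2^n/r_n$ and summing, we see that the jump integral is not absolutely convergent at $x=0$, for any $t$.
\end{remark}

\section{Appendix}

\subsection{The proof of Lemma \ref{dyadic}}

\emph{Step 1.} After dilation by $\rho^{-1}$, the densities of the variables $Q_\rho$ lie in a bounded subset of the Schwartz space. This is clear in case (a), and it was recalled in Section 2 for case (b). In case (c), the characteristic function of $Q_\rho/\rho$ is $e^\varphi$, where
\[
\varphi(z)=\rho^\alpha\int_{|e|\le\rho}\big(e^{iz\cdot e/\rho}-1-iz\cdot e/\rho\big)\lambda(de).
\]
The upper bound on $\lambda$ shows that each derivative of $\varphi$ of positive order is $O(1+|z|)$. For $|z|\ge1$, keep only the jumps with $|e|\le\rho/|z|$. The lower bound on $\lambda$ then gives
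\[
{\rm Re}\,\varphi(z)\le-c\rho^{\alpha-2}|z|^2(\rho/|z|)^{2-\alpha}=-c|z|^\alpha .
\]
This proves the claim.

\smallskip\noindent\emph{Step 2.} Let $\nabla_i$ be the left invariant derivative in the $i$-th direction of $h$, and let $\nabla^I$ be a product of $|I|$ such derivatives. If $\mathsf p_\rho$ is the density of $Q_\rho$, then
\[
ER(gQ_\rho)=\int R(g')\,\mathsf p_\rho(g^{-1}g')dg' .
\]
Here $\nabla_i$ acts on $\mathsf p_\rho$ as a right invariant derivative, which has polynomial coefficients. Step 1 and scaling therefore give, for $|I|\le3$ and $|g|\le\rho_n$,
\[
|\nabla^I(w_{n+1}-w_n)(g)|\le CA\rho_n^{a-|I|},\qquad|\nabla^Iw_0(g)|\le CA .
\]

Let $n_0$ be the integer part of $a$. For $|I|\le n_0$, the numbers $\nabla^Iw_n(0)$ converge to some $c_I$, with error at most $CA\rho_n^{a-|I|}$. For $|I|=0$ the limit is $w(0)$. For $|I|=n_0+1$, summation gives $|\nabla^Iw_n|\le CA\rho_n^{a-n_0-1}$ on $\{|g|\le\rho_n\}$.

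Now let $\rho_{n+1}<|g|\le\rho_n$. Integrate $dw_n=\sum_j\nabla_jw_n\,d\gamma^j$ repeatedly along a shortest path with signature $g$. This expands $w_n(g)$ to order $n_0$, with coefficients $\nabla^Iw_n(0)$ and remainder $O(A\rho_n^a)$. Replacing $w_n(g)$ by $w(g)$, and the coefficients by the $c_I$, costs another $O(A\rho_n^a)$. \qed

\subsection{The proof of Lemma \ref{local}}

Given $(Y,Z,H)\in\mathcal S^2\times\mathcal H^2\times\mathcal K^2_\lambda$, solve the forward equation for $X$. With this $X$, solve the backward equation for a new triple $(Y,Z,H)^{\rm new}$. The latter is a mean-field BSDE with Lipschitz driver and square integrable data. It has a unique solution by \cite[Theorem 10.1]{Li}, whose proof does not use $m=1$.

Denote differences by $\Delta$. We have $W_2(P_\zeta,P_{\zeta'})\le\|\zeta-\zeta'\|_{L^2}$, and $Z$ and $H$ enter the forward equation only through its drift. The usual $L^2$ estimates therefore give
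\[
\|\Delta X\|_{\mathcal S^2}^2\le C\|\Delta X_t\|_{L^2}^2+C(s-t)\|\Delta(Y,Z,H)\|^2,\qquad\|\Delta(Y,Z,H)^{\rm new}\|^2\le C(1+\Lambda^2)\|\Delta X\|^2_{\mathcal S^2}.
\]
So the map is a contraction when $s-t$ is small. In the decoupled case the term with the factor $s-t$ is absent, and no smallness is needed. The same argument solves the equation in which the laws are given.

The Picard iterates of the equation started from $x$ depend only on the increments of the noise after $t$, so $Y_t^{t,x,\xi}$ is deterministic. The laws of the iterates of the equation started from $\xi$ depend only on $P_\xi$. This proves (i).

The two estimates also give
\[
|Y_t^{t,x,\xi}-Y_t^{t,x',\xi'}|\le C(|x-x'|+\|\xi-\xi'\|_{L^2}).
\]
An optimal coupling of $\xi$ and $\xi'$ yields the Lipschitz bound in $(x,\mu)$. Adding the errors in $b$, $f$ and $\psi$ to the right-hand sides of the two estimates gives (iii).

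By uniqueness, an $\F_r$-measurable initial value can be substituted for $x$, first when it is simple and then by approximation. This gives the formula for $Y_r$ in (ii). Finally, that formula shows that $\V_{t,s}\psi(x,\mu)=E\V_{r,s}\psi(X_r,P_{X_r^{t,\xi}})+O(r-t)$. Together with the Lipschitz bound, it gives the $\frac12$-H\"older continuity in time. \qed

\end{document}
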